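\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Problem}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\degen}{\mathsf{degen}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\Par}{\mathrm{Parity}}
\newcommand{\one}{\mathbf{1}}

\title{Noise versus Erasures:\\ A Sharp General Lower Bound on Noisy Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

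\begin{document}
\maketitle

\begin{abstract}
In the noisy query model, an algorithm reads input bits through a channel that flips each answer independently with probability $p$. Gu, Li and Xu [COLT 2025] proved that total influence $\Omega(n)$ forces $\Omega(n\log n)$ noisy queries. They later extended this to a bound in terms of the sensitivity graph, which gives $\Omega(\I(f)\log \I(f))$ for every $f$ [arXiv 2026].

We prove a stronger bound that does not go through sensitivity. Let $\R^\rho(f)$ be the number of \emph{noiseless} queries needed to compute $f$ when each input bit is erased with probability $\rho$ and the other bits are given for free. Every total or partial function needs
\[
(1-o(1))\,\frac{\log(1/\rho)}{(1-2p)\log\frac{1-p}{p}}\cdot\frac{\R^\rho(f)}{\rho}
\]
noisy queries, where $o(1)$ tends to $0$ with $\rho$, uniformly in $f$. The leading constant is optimal. The proof is an exact simulation of an arbitrary noisy algorithm, valid on every input. The bound implies the two results above, yields a composition theorem, and gives $\Omega(n\log n)$ for total functions on which sensitivity-based bounds are polynomially weaker.

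We also determine how much approximate degree says about noisy queries. If every bounded approximation of $f$ has Fourier weight more than $2^{-w}$ at levels $d$ and above, then $\Omega(d\log(2+d/w))$ noisy queries are needed, and this tradeoff is tight.
\end{abstract}

\section{Introduction}

How much does it cost to compute with unreliable data? In the model of Feige, Raghavan, Peleg and Upfal \cite{FRPU}, an algorithm adaptively queries the bits of $x\in\{0,1\}^n$, possibly with repetition. Each answer is wrong independently with a fixed probability $p\in(0,\frac12)$. Let $\N_\delta(f)$ be the least expected number of such queries, on the worst input, with which $f$ can be computed with error at most $\delta$. Let $\R_\delta(f)$ be the same quantity for exact queries. We omit $\delta$ when it equals $\frac13$. Repeating queries shows that noise costs at most a logarithmic factor, and the basic question is when this factor must be paid.

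It must be paid for Parity and Majority, but not for OR \cite{FRPU}. It must also be paid for random functions \cite{RS,EP}. Gu, Li and Xu \cite{GLX25} showed that total influence $\I(f)=\Omega(n)$ implies $\N(f)=\Omega(n\log n)$. They asked whether $\N(f)=\Omega(\I(f)\log\I(f))$ always holds, and proved this in \cite{GLX26}. Their tool is the \emph{sensitivity graph}, whose edges join inputs at Hamming distance one with different values. Suppose that it has an induced subgraph of minimum degree $d_1$ in which a constant fraction of the edges have an endpoint of degree at least $d_2$. Then \cite[Theorem 2]{GLX26} states that
\begin{equation}\label{eq:glx}
\N(f)=\Omega\big(d_2\log(1+d_1)\big).
\end{equation}
As observed there, \eqref{eq:glx} never exceeds $O(\s(f)\log\s(f))$, where $\s(f)$ is the sensitivity. In this paper we attach the logarithmic factor to a randomized query complexity instead, which removes this limitation.

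\subsection{A general lower bound}

A \emph{$\rho$-random set} contains each element of $[n]$ independently with probability $\rho$. A \emph{$\rho$-erasure algorithm} on input $x$ receives a $\rho$-random set $S$ and all the bits $x_i$ with $i\notin S$. It may then make adaptive exact queries to the erased bits. For each $x$, its cost and its output distribution are averaged over $S$ and over its coins. Let $\R^\rho_\delta(f)$ be the least worst-input cost of such an algorithm with error at most $\delta$ on every input. Write
\[
D_p=\KL(p\parallel 1-p)=(1-2p)\log\tfrac{1-p}{p}.
\]

\begin{theorem}[Erasure bound]\label{thm:main}
For every $p$ there is a constant $C_p$ such that, for every total or partial function $f$, every $\delta$, and every $\rho\in(0,\frac12]$,
\[
\N_\delta(f)\ \ge\ \frac{1}{1+C_pL^{-1/4}}\cdot\frac{L}{D_p}\cdot\frac{\R^\rho_\delta(f)}{\rho},
\qquad\text{where } L=\log\frac1\rho .
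\]
\end{theorem}

In particular, suppose that for some $\rho=n^{-\Omega(1)}$ a constant fraction of the erased bits must be read. Then $\N(f)=\Omega(n\log n)$. Linear total influence is one sufficient condition for this. More generally, Theorem~\ref{thm:main} implies \eqref{eq:glx} by a short counting argument (Section~\ref{sec:graph}).

Theorem~\ref{thm:main} is immediate from the following simulation. Since the simulation preserves the output distribution, it also covers search problems and any error criterion.

\begin{theorem}[Simulation]\label{thm:sim}
Let $\cA$ be a noisy query algorithm with finite expected cost $T(x)$ on each $x\in X\subseteq\{0,1\}^n$. Let $\rho\in(0,\frac12]$ and $L=\log(1/\rho)$. There is a $\rho$-erasure algorithm which, on every $x\in X$, has the same output distribution as $\cA$ and expected cost at most
\[
(1+C_pL^{-1/4})\cdot\frac{\rho D_p}{L}\cdot T(x).
\]
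\end{theorem}

Two earlier techniques are closest to this one. The phase methods of \cite{FRPU,GLX25} make the first few answers about each bit free, and charge one exact query for going further. This saves the factor $L$ but not the factor $\rho$, and it is our starting point. Dutta and Radhakrishnan \cite{DR} simulate a randomized decision tree from a random sample of the input, without further queries. Their sampling theorem needs every variable to retain some uncertainty whatever the other answers are, whereas $\cA$ may select bits adaptively and learn them arbitrarily well. Our contribution is to obtain both savings together, for all algorithms and all inputs.

\subsection{Composition}

Let $h\circ g$ denote $h$ applied to the values of $g$ on disjoint inputs. Following \cite{GLX26}, let $\degen(g)$ be the largest minimum degree of a subgraph of the sensitivity graph of $g$. For total $g$ this graph has average degree $\I(g)$, so $\degen(g)\ge\I(g)/2$.

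\begin{theorem}[Composition]\label{thm:comp}
Let $h$ be a total or partial Boolean function of $m$ bits, let $g$ be a nonconstant total Boolean function, and let $k=\degen(g)$.
\begin{enumerate}
\item[(i)] If $\R(h)\ge10m\,\I(g)^{-1/4}$, then $\N(h\circ g)=\Omega\big(\R(h)\,\I(g)\log\I(g)\big)$.
\item[(ii)] Fix $c>0$ and $\delta\in(0,\frac12)$. If $\R_\delta(h)\ge cm$, then, as $k\to\infty$,
\[
\N_\delta(h\circ g)\ge(1-o(1))\,\R_\delta(h)\,\frac{k\log k}{D_p}.
\]
This is asymptotically an equality when $h$ is a fixed nonconstant total function and $g=\Par_k$.
\end{enumerate}
\end{theorem}

The $\I\log\I$ bound is the case where $h$ is the identity on one bit. The equality in (ii) shows that the constant $D_p$ in Theorems~\ref{thm:main} and~\ref{thm:sim} cannot be improved.

For an example beyond \eqref{eq:glx}, let $h$ be the AND of $\sqrt m$ disjoint ORs of size $\sqrt m$. It satisfies $\R(h)=\Omega(m)$ \cite{JK}. Hence $f=h\circ\Par_m$, on $n=m^2$ bits, has $\N(f)=\Theta(n\log n)$. Yet every input has a certificate of size $n^{3/4}$. Any bound of the form $O(M\log n)$, with $M$ the influence, sensitivity or block sensitivity, therefore gives only $O(n^{3/4}\log n)$, and $\R(f)$ gives at most $n$.

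The erasure bound does not characterize noisy query complexity: Proposition~\ref{prop:converse} disproves the converse, even for total functions. That counterexample uses a gap between sensitivity and block sensitivity, which monotone functions do not have.

\begin{open}
If $f$ is monotone and $\N(f)=\Omega(n\log n)$, must $\R^\rho(f)=\Omega(\rho n)$ for some $\rho=n^{-\Omega(1)}$?
\end{open}

\subsection{Approximate degree}

Total influence is at most a constant times approximate degree. One may thus hope to replace influence by approximate degree in the $\I\log\I$ bound. The answer depends on how much Fourier weight is forced to high levels.

For $w\ge1$, let $\deg_w(f)$ be the least $d$ for which some $A:\{0,1\}^n\to[0,1]$ satisfies $|A-f|\le\frac13$ on the domain of $f$ and $\sum_{|U|>d}\widehat A(U)^2\le2^{-w}$. This quantity increases with $w$ to the bounded approximate degree. For total nonconstant $f$, it is at least $\I(f)/72-1$ as soon as $w\ge\log_2\s(f)$ (Section~\ref{sec:degree-influence}).

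\begin{theorem}[Degree bound]\label{thm:degree}
For every total or partial Boolean function $f$ and every $w\ge1$,
\[
\N(f)=\Omega\big(d\log(2+d/w)\big),\qquad\text{where } d=\deg_w(f).
\]
Conversely, for all integers $10\le w\le n/10$ there is a total function $f$ on $n$ bits with $\deg_{w+4}(f)\ge n/4$ and $\N(f)=O(n\log(n/w))$.
\end{theorem}

So the full $d\log d$ bound holds whenever $w\le d^{0.99}$, while linear approximate degree alone is compatible with $\N(f)=O(n)$. The theorem extends the spectral approach of Evans and Pippenger \cite{EP}, who proved average-case lower bounds for resilient functions.

\section{Technical overview}

\subsection{Proof overview for the simulation}

We cut the stream of answers about each bit into a prefix and a remainder. The prefix ends when its likelihood ratio reaches $\eta^{\pm1}$, for some $\eta=\rho^{1-o(1)}$. A bit is \emph{opened} if the algorithm reads past its prefix. An algorithm of cost $T$ opens at most about $D_pT/L$ bits.

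The prefix of an erased bit can be generated from a guess of its value. We compensate by making the prefixes of the other bits slightly more accurate, so that the overall distribution is exactly right. We then pay only for bits that are both erased and opened. If these two events were independent, we would be done.

They need not be independent. Suppose the input is close to a codeword. The algorithm may decode, and open exactly the bits whose prefixes look wrong. With random guesses it then opens half of the erased bits. In this example, however, the simulator could also have decoded, and guessed better. We show that this is the general situation.

Fix a prior, and reveal the bits in a random order. We bound the entropy of what the algorithm learns by opening hidden bits in two ways. The comparison shows that, if opening a bit carries information about its value, then a certain entropy must drop as more bits are revealed. This cannot happen at all scales between $\eta$ and $\rho$. At some scale, therefore, opening a bit says almost nothing about its value beyond what the revealed bits say. At that scale the simulator picks, for each erased bit, the guess that is least likely to get it opened. This is nearly as good as guessing correctly. A minimax argument then removes the prior.

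The use of a random revealing order is borrowed from the area theorem for erasure channels \cite{AKB} and from pinning lemmas \cite{Mon,RT}.

\subsection{Proof overview for the applications}

For composition, we hide each input bit of $h$ in a single erased coordinate of a copy of $g$. The erasure algorithm must search among about $\rho k$ coordinates to find it. Hiding a bit in this way follows the sabotage argument of Ben-David and Kothari \cite{BK}.

For the degree bound the input is uniform, and then being erased and being opened really are independent. The simulation becomes a shallow decision tree except with exponentially small probability. We convert this into a Fourier tail bound by the restriction argument of Linial, Mansour and Nisan \cite{LMN}.

\section{Preliminaries}

Logarithms are natural unless marked, and implied constants may depend on $p$. We write $H$ for entropy. For $r,q\in[0,1]$, the expressions $H(r)$ and $\KL(r\parallel q)$ refer to Bernoulli distributions. Put $\lambda=\log\frac{1-p}{p}$.

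We view the answers about bit $i$ as an infinite \emph{tape} of independent noisy copies of $x_i$, read from left to right. Fix an integer $K\ge1$ and put $\eta=e^{-\lambda K}$. The \emph{prefix} of a tape is its shortest initial segment in which the numbers of ones and zeros differ by $K$. The algorithm \emph{opens} $i$ if it reads past the prefix of tape $i$. Call this event $O_i$.

\begin{lemma}\label{lem:open}
If $\lambda K>1$, then on input $x$ the expected number of opened bits is at most $D_pT(x)/(\lambda K-1)$.
\end{lemma}

\begin{proof}
Fix $i$. Let $Y_j$ be the number of correct symbols minus the number of wrong symbols among the first $j$ on tape $i$. Let $\sigma$ be the number of prefix symbols that are read. Given the other tapes and the coins, $\sigma$ is a stopping time with finite mean, and $|Y_j|\le K$ for $j\le\sigma$. Both $Y_j-(1-2p)j$ and $e^{-\lambda Y_j}$ are martingales. For $\varphi(y)=\lambda y+e^{-\lambda y}-1$, optional stopping gives $\bE\varphi(Y_\sigma)=D_p\,\bE\sigma$. We have $\varphi\ge0$ and $\varphi(\pm K)\ge\lambda K-1$. Hence $(\lambda K-1)\bP(O_i)\le D_p\,\bE\sigma$. Now sum over $i$.
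\end{proof}

Let $\Pi_b$ be the law of the prefix when the bit equals $b$. The ratio $\Pi_1/\Pi_0$ takes only the values $\eta^{\pm1}$. Therefore
\begin{equation}\label{eq:mix}
\Pi_b=\eta\cdot\frac{\Pi_0+\Pi_1}{2}+(1-\eta)\,\Pi_b'
\end{equation}
for some probability distribution $\Pi'_b$.

\begin{definition}[Coupled run]\label{def:run}
Draw the following independently of each other and of $x$:
\begin{itemize}
\item uniform \emph{labels} $\tau_i\in[0,1]$ and uniform \emph{guesses} $u_i\in\{0,1\}$, for $i\in[n]$;
\item a \emph{seed} $\omega$, consisting of the coins of $\cA$ and, for each $i$, independent samples from $\Pi_0,\Pi_1,\Pi_0',\Pi_1'$ and an infinite sequence of noise bits.
\end{itemize}
The prefix of tape $i$ is its sample from $\Pi_{u_i}$ if $\tau_i\le\eta$, and its sample from $\Pi'_{x_i}$ otherwise. The rest of the tape consists of copies of $x_i$ flipped by the noise bits. Run $\cA$ on these tapes. Write $S_s=\{i:\tau_i\le s\}$.
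\end{definition}

By \eqref{eq:mix}, for every $x$ the tapes have exactly the law of the noisy query model. Moreover, for $i\in S_\eta$, the run does not depend on $x_i$ until $i$ is opened.

\section{The simulation}

This section proves Theorem~\ref{thm:sim}. Call a $\rho$-erasure algorithm \emph{faithful} if it has the output distribution of $\cA$ on every $x\in X$. One faithful algorithm runs $\cA$ with simulated noise and queries an erased bit when it is first needed. Its cost is at most $\rho T(x)$. After enlarging $C_p$, we may therefore assume that $L$ exceeds any given constant depending on $p$.

\subsection{Reduction to a fixed prior}

\begin{proposition}\label{prop:prior}
For every distribution $\mu$ on $X$, some faithful algorithm has $\mu$-average cost at most $(1+O(L^{-1/4}))\rho D_pT/L$, where $T=\bE_{x\sim\mu}T(x)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
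If $T(x)=0$ for some $x$, then $\cA$ never queries and there is nothing to prove. Otherwise write the bound of Proposition~\ref{prop:prior} as $\beta T$, and put $\beta'=(1+L^{-1/4})\beta$. The cost vectors $(c_x)_{x\in X}$ of faithful algorithms form a convex set. Suppose it misses the open convex set $\{c:c_x<\beta'T(x)\text{ for all }x\}$. A separating hyperplane then gives a distribution $\mu$ under which every faithful algorithm has average cost at least $\beta'T>\beta T$. This contradicts the proposition.
\end{proof}

It remains to prove Proposition~\ref{prop:prior}. Take $K=\lfloor(L-L^{2/3})/\lambda\rfloor$ and consider the coupled run with $x\sim\mu$. Let $M$ be the expected number of opened bits. By Lemma~\ref{lem:open} and the choice of $K$,
\begin{equation}\label{eq:params}
M\le(1+O(L^{-1/3}))\frac{D_pT}{L},
\qquad
\log\frac{\eta}{2\rho}\ge L^{2/3}-1 .
\end{equation}

\subsection{What opening a bit says about its value}

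Write $\bP_i$ and $\bE_i$ for conditioning on $\tau_i\le\eta$. Once $\tau_i\le\eta$, the run does not depend on the value of $\tau_i$. So conditioning on any particular value in $[0,\eta]$ gives the same law to all the other variables.

For $s\in(0,\eta]$, let $Z_{i,s}$ be the partial assignment $(x_j:j\ne i,\ \tau_j>s)$, including its set of indices. For $b\in\{0,1\}$, define the following functions of $i$, $s$ and $Z_{i,s}$:
\begin{align*}
q&=\bP_i(x_i=1\mid Z_{i,s}),\\
a_b&=\bP_i(O_i\mid Z_{i,s},\,u_i=b),\\
r_b&=\bP_i(x_i=1\mid Z_{i,s},\,u_i=b,\,O_i).
\end{align*}
Set $r_b=q$ if $a_b=0$, and give all of them arbitrary values when $Z_{i,s}$ has probability zero. As the labels are independent of $x$, the value $q$ is just the conditional probability under $\mu$ given the partial assignment. For an expression $F$ in these quantities, let $\langle F\rangle_s=\sum_i\bE_iF$.

\begin{lemma}\label{lem:counts}
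For every $s\in(0,\eta]$,
\[
\big\langle a_0(1-r_0)+a_1r_1\big\rangle_s=M,
\qquad
\big\langle a_0r_0+a_1(1-r_1)\big\rangle_s\le T .
\]
\end{lemma}

\begin{proof}
The two left sides equal $\sum_i\bP_i(O_i\mid u_i=x_i)$ and $\sum_i\bP_i(O_i\mid u_i\ne x_i)$. Given $\tau_i\le\eta$ and $u_i=x_i$, the input and the tapes have their unconditioned joint law. This proves the equality.

For the inequality, $O_i$ implies that $i$ is queried at least once. That event is determined by the coins and the other tapes, so the conditioning does not change its probability. These probabilities sum to at most $T$.
\end{proof}

Define
\[
\Phi(s)=\frac12\Big\langle\sum_b a_bH(r_b)\Big\rangle_s,
\qquad
\Psi(s)=\frac12\Big\langle\sum_b a_b\,\KL(r_b\parallel q)\Big\rangle_s .
\]
Both are nonnegative. They are continuous in $s$, because the law of the finite-valued tuple $(Z_{i,s},u_i,x_i,\one_{O_i})$ is polynomial in $s$, and $q$ depends only on the partial assignment. The next inequality is the main step.

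\begin{lemma}[Entropy inequality]\label{lem:entropy}
For every $s\in(0,\eta]$,
\[
\int_0^s\big(\Phi(t)+\Psi(t)\big)\,dt\le s\,\Phi(s).
\]
\end{lemma}

\begin{proof}
For $r\in[0,1]$, write $r[1]=r$ and $r[0]=1-r$. Let $W=(\tau,u,\omega,(x_j)_{j\notin S_s})$. For fixed $W$, the run is a deterministic decision tree on the bits of $S_s$, which queries a bit when $\cA$ opens it. Its depth is at most $|S_s|$. Let $\ell$ be the leaf reached. We bound $H(\ell\mid W)$ from both sides.

\emph{Upper bound.} For $i\in S_s$, the value $r_{u_i}$ at scale $s$ is determined by $W$. Walk down the tree, answering $1$ at a node labelled $i$ with probability $r_{u_i}$. This defines a probability distribution on the leaves. Since entropy is at most cross-entropy,
\[
H(\ell\mid W)
\le\bE\sum_{i\in S_s}\one_{O_i}\log\frac1{r_{u_i}[x_i]}
=s\sum_i\bE_i\Big[\one_{O_i}\log\frac1{r_{u_i}[x_i]}\Big]
=s\,\Phi(s).
\]

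\emph{Lower bound.} Fix $W$, and reveal the bits of $S_s$ in decreasing order of label. By the chain rule, the entropy of $\ell$ is the sum over $i\in S_s$ of the mutual information between $\ell$ and $x_i$, given the earlier bits. The bits known just before $x_i$, including those in $W$, are exactly $Z_{i,\tau_i}$. Since $(\tau,u,\omega)$ is independent of $x$, the conditional probability that $x_i=1$ at this point is $q$, taken at scale $\tau_i$.

The mutual information is the expected divergence of the law of $x_i$ after seeing $\ell$ from its law before. The leaf determines whether $O_i$ occurs. On $O_i$ it also determines $x_i$, so the divergence equals $\log(1/q[x_i])$. Off $O_i$ the divergence is nonnegative. Averaging over $W$ and integrating over $\tau_i=t$, we get
\[
H(\ell\mid W)\ge\int_0^s\sum_i\bE_i\Big[\one_{O_i}\log\frac1{q[x_i]}\Big]dt
=\int_0^s\big(\Phi(t)+\Psi(t)\big)\,dt .
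\]
Here $q$ is taken at scale $t$. The last step holds because the cross-entropy of $r_b$ relative to $q$ is $H(r_b)+\KL(r_b\parallel q)$.
\end{proof}

\subsection{Finding a good scale}

\begin{lemma}\label{lem:scale}
There is $t\in[2\rho,\eta]$ with $\Psi(t)=O(TL^{-5/3}\log L)$.
\end{lemma}

\begin{proof}
Bound $H(r_b)$ by the cross-entropy relative to the distribution that gives the value $b$ probability $1/L$. By Lemma~\ref{lem:counts}, for every $s$,
\[
\Phi(s)\le\frac12\Big(M\log L+T\log\frac1{1-1/L}\Big)=:B .
\]
By \eqref{eq:params}, $B=O(T\log L/L)$. The function $G(s)=\frac1s\int_0^s\Phi$ takes values in $[0,B]$. Let $t$ minimize $\Psi$ on $[2\rho,\eta]$. For $s$ in this interval, Lemma~\ref{lem:entropy} gives
\[
G'(s)=\frac{s\Phi(s)-\int_0^s\Phi}{s^2}
\ge\frac1{s^2}\int_0^s\Psi
\ge\frac{s-2\rho}{s^2}\,\Psi(t).
\]
Integrating over the interval yields $B\ge\Psi(t)\big(\log\frac{\eta}{2\rho}-1\big)$. Now apply \eqref{eq:params}.
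\end{proof}

From now on, all quantities are taken at this scale $t$.

\begin{lemma}\label{lem:guess}
Let $a=\min(a_0,a_1)$. Then $\langle a\rangle_t\le(1+O(L^{-1/4}))D_pT/L$.
\end{lemma}

\begin{proof}
By Pinsker's inequality,
\[
\KL(r_0\parallel q)+\KL(r_1\parallel q)\ge2(r_0-q)^2+2(r_1-q)^2\ge(r_0-r_1)^2 .
\]
Thus $\langle a(r_0-r_1)^2\rangle_t\le2\Psi(t)$. By Lemma~\ref{lem:counts} and Cauchy--Schwarz,
\[
M\ge\langle a(1-r_0+r_1)\rangle_t\ge\langle a\rangle_t-\sqrt{2\Psi(t)\langle a\rangle_t}.
\]
It follows that $\sqrt{\langle a\rangle_t}\le\sqrt M+\sqrt{2\Psi(t)}$. By \eqref{eq:params} and Lemma~\ref{lem:scale}, the right side is at most $\big(1+O(L^{-1/3}\sqrt{\log L})\big)\sqrt{D_pT/L}$.
\end{proof}

\subsection{The erasure algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:prior}]
For each $i$, let $b_i=b_i(Z_{i,t})$ be the value of $b$ that minimizes $a_b$, with ties broken towards $0$. It is a function of $\tau$ and of the bits outside $S_t$. In the coupled run, put
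\[
v_i=u_i\oplus b_i,\qquad S=\{i:\tau_i\le2\rho,\ v_i=0\}.
\]
Given $(x,\tau,\omega)$, the vector $v$ is uniform. Hence, for every fixed $x$, the variables $\tau,v,\omega$ are independent, and their law does not depend on $x$. In particular, $S$ is a $\rho$-random set. Also $S\subseteq S_t$.

Given $S$ and the bits outside $S$, the algorithm $\cB$ does the following.
\begin{enumerate}
\item Sample $(\tau,v,\omega)$ from its conditional law given $S$.
\item Compute every $b_i$ and set $u_i=v_i\oplus b_i$. This uses only bits outside $S_t$, which are known.
\item Carry out the coupled run and return its output. Query $x_i$ if $i\in S$ and $\cA$ opens $i$.
\end{enumerate}
No other queries are needed, since $S\subseteq S_\eta$. For every $x$, averaging over $S$ reproduces the coupled run, so $\cB$ is faithful. Its average cost is
\[
\sum_i\bP(\tau_i\le2\rho,\ u_i=b_i,\ O_i)
=2\rho\sum_i\bE_i\Big[\frac{a_{b_i}}2\Big]
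=\rho\,\langle a\rangle_t .
\]
Lemma~\ref{lem:guess} completes the proof.
\end{proof}

\section{Sensitivity graphs and composition}

Given a subgraph $G$ of a sensitivity graph, let $E$ be its edge set. Let $J(x)$ be the set of directions of the edges of $G$ at $x$.

\subsection{Recovering the sensitivity graph bound}\label{sec:graph}

\begin{proposition}\label{prop:graph}
Let $G$ be a subgraph of the sensitivity graph of a total or partial function $f$, with minimum degree at least $d_1\ge1$. Suppose that at least a $\gamma$ fraction of its edges have an endpoint of degree at least $d_2$. Then
\[
\R^\rho_\delta(f)\ge\frac{\rho d_2}{2}\Big(\gamma-2\delta-\frac2{\sqrt{\rho d_1}}\Big).
\]
\end{proposition}

\begin{proof}
Take an erasure algorithm with cost $Q$ and error $\delta$. On input $x$ and conditioned on $i\in S$, let $\alpha(x,i)$ be the probability of querying $i$, and let $\epsilon(x,i)$ be the probability of error. Then $\sum_i\alpha(x,i)\le Q/\rho$. Since $|S\cap J(x)|$ has mean $\rho|J(x)|$ and variance at most $\rho|J(x)|$,
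\[
\sum_{i\in J(x)}\epsilon(x,i)=\frac1\rho\,\bE\big[\one_{\mathrm{error}}\,|S\cap J(x)|\big]
\le|J(x)|\Big(\delta+\frac1{\sqrt{\rho d_1}}\Big).
\]
Let $\{x,x'\}$ be an edge in direction $i$. When $i\in S$, the runs on $x$ and $x'$ agree unless $i$ is queried. So $\alpha(x,i)+\epsilon(x,i)+\epsilon(x',i)\ge1$. Sum this over the edges that have an endpoint of degree at least $d_2$, taking $x$ to be such an endpoint. There are at most $2|E|/d_2$ vertices of that degree, so
\[
\gamma|E|\le\frac{2|E|}{d_2}\cdot\frac Q\rho+2|E|\Big(\delta+\frac1{\sqrt{\rho d_1}}\Big).\qedhere
\]
\end{proof}

For large $d_1$, take $\rho=d_1^{-1/2}$ and $\delta=\gamma/4$. Error reduction gives $\N_{\gamma/4}(f)=O_\gamma(\N(f))$, so Theorem~\ref{thm:main} yields \eqref{eq:glx}. For bounded $d_1$, \eqref{eq:glx} follows from the standard bound $\R(f)=\Omega(\s(f))$.

\subsection{Proof of the composition theorem}

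\begin{lemma}\label{lem:comp}
Let $h$ have $m$ input bits, and let $k=\degen(g)$. If $\rho k\ge1$, then
\[
\R^\rho_\delta(h\circ g)\ge\rho k\Big(\R_\delta(h)-\frac{4m}{\sqrt{\rho k}}\Big).
\]
\end{lemma}

\begin{proof}
Fix a subgraph $G$ of the sensitivity graph of $g$ with minimum degree $k$. Write its edges as $(y^0,y^1)$, where $g(y^z)=z$. Let $\nu_z$ be the law of a pair $(y,S)$ in which $y=y^z$ for a uniform edge and $S$ is an independent $\rho$-random set. Under $\nu_z$, the ratio
\[
\theta(y,S)=\frac{|S\cap J(y)|}{\rho|J(y)|}
\]
has mean $1$ and variance at most $1/(\rho k)$.

\emph{Sampling one block.} We sample from $\nu_z$ while rarely reading $z$. Choose a uniform edge $(y^0,y^1)$, with direction $i^*$, and a $\rho$-random set $S$ conditioned on $i^*\in S$. The probability of obtaining a given set $S$ together with $y^z=y$ and $i^*=i$ is
\begin{equation}\label{eq:plant}
\nu_z(y,S)\cdot\frac{\one[i\in S\cap J(y)]}{\rho|J(y)|}.
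\end{equation}
So $(y^z,S)$ has density $\theta$ with respect to $\nu_z$. Accept this pair with probability $1/\max\{1,\theta(y^0,S),\theta(y^1,S)\}$, which does not involve $z$. The accepted part of the law is pointwise at most $\nu_z$. On rejection, read $z$ and sample from the remaining part of $\nu_z$. The resulting pair has law exactly $\nu_z$. The rejection probability is at most
\[
\sum_{z\in\{0,1\}}\bE_{\nu_z}\big[\theta\,(\theta-1)_+\big]
\le\sum_{z\in\{0,1\}}\bE_{\nu_z}\big[(\theta-1)^2+|\theta-1|\big]
\le\frac4{\sqrt{\rho k}}.
\]
After acceptance we know every coordinate of the block except the erased coordinate $i^*$, which we call \emph{special}. By \eqref{eq:plant}, given the resulting pair $(y,S)$, each coordinate is special with probability at most $1/(\rho k)$.

\emph{An algorithm for $h$.} On input $(z_1,\dots,z_m)$, sample $m$ blocks independently in this way. Run an erasure algorithm for $h\circ g$ with cost $Q$ and error $\delta$. Read $z_j$ if block $j$ is rejected or its special coordinate is queried. The erased set is $\rho$-random and independent of the simulated input, so the error is at most $\delta$. The run depends only on the $m$ resulting pairs and on its own coins. It therefore queries at most $Q/(\rho k)$ special coordinates in expectation. Thus $\R_\delta(h)\le4m/\sqrt{\rho k}+Q/(\rho k)$.
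\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
For (i), the hypothesis and $k\ge\I(g)/2$ give $m\ge\R(h)\ge8mk^{-1/4}$. With $\rho=k^{-1/2}$, Lemma~\ref{lem:comp} gives $\R^\rho(h\circ g)\ge\rho k\,\R(h)/2$. Now apply Theorem~\ref{thm:main}.

For (ii), take $\rho=(\log k)/k$. Then $4m/\sqrt{\rho k}=o(\R_\delta(h))$ and $L=(1-o(1))\log k$. The same two results give the lower bound.

For the matching upper bound, run an optimal algorithm for $h$ with error $\delta-m/\log k$. Evaluate each parity it requests by reading every bit of the block with error at most $1/(k\log k)$. For this it suffices to read one prefix with $e^{-\lambda K}\le1/(k\log k)$ and take its majority. By Wald's identity, the least such $K$ costs at most $K/(1-2p)=(1+o(1))\log k/D_p$ queries per bit in expectation. All reads are correct except with probability $m/\log k=o(1)$, and at most $m$ blocks are ever evaluated. Finally, $\R_\delta(h)$ is convex in $\delta$ and hence continuous on $(0,\frac12)$.
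\end{proof}

\subsection{The converse fails}

\begin{proposition}\label{prop:converse}
For every $C$ there is a total function $f$ with
\[
\N(f)>C\Big(\R(f)+\sup_{0<\rho\le1/2}\frac{\log(1/\rho)}{\rho}\,\R^\rho(f)\Big).
\]
\end{proposition}

\begin{proof}
Let $g$ be a total function of $m$ bits with sensitivity $s$, and let $y$ be an input with $B$ disjoint sensitive blocks. Rubinstein \cite{Rub} showed that $B/s$ can be arbitrarily large. Let $f=\Par_k\circ g$, with $k$ even and large.

Consider the inputs in which each copy equals $y$ with at most one sensitive block flipped. Describe them by $kB$ bits, one per block. A noisy query to the input can be simulated by at most one noisy query to the description. So $\N(f)$ is at least the noisy complexity of the resulting partial function. In its sensitivity graph, the descriptions of weights $k/2$ and $k/2+1$ span a subgraph with degrees $kB/2$ and $k/2+1$ on the two sides. Proposition~\ref{prop:graph} and Theorem~\ref{thm:main} give $\N(f)=\Omega(kB\log k)$.

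An erasure algorithm can treat the copies separately. If exactly one bit of a copy is erased, it queries that bit only when the value of $g$ depends on it. If several are erased, it queries all of them. Hence $\R^\rho(f)\le k(\rho s+\rho^2m^2)$. Also, $\R^\rho(f)=0$ for $\rho\le1/(3km)$. The supremum is therefore at most $ks\log(3km)+km^2$, while $\R(f)\le km$. Choose $B/s$ large, and then let $k\to\infty$.
\end{proof}

\section{Approximate degree}

This section proves Theorem~\ref{thm:degree}. Fourier coefficients and norms refer to the uniform distribution.

\subsection{Lower bound}

\begin{lemma}[Fourier tail]\label{lem:tail}
Let $A(x)$ be the acceptance probability of a noisy algorithm that always makes at most $T$ queries. Let $K\ge1$ be an integer, $\eta=e^{-\lambda K}$, and $d\ge8T/K$. Then
\[
\sum_{|U|\ge d}\widehat A(U)^2\le4e^{-\eta d/8}.
\]
\end{lemma}

\begin{proof}
Take the coupled run with $x$ uniform, and put $S=S_\eta$. By \eqref{eq:mix}, the prefix of tape $i$ has law $(\Pi_0+\Pi_1)/2$ whether or not $i\in S$. Condition on all prefixes and on the coins. The triples formed by $\one[i\in S]$, $x_i$ and the remainder of tape $i$ are still independent over $i$, and $i\in S$ still has probability $\eta$. Expose a triple only when its bit is opened. At most $T/K\le d/8$ bits are opened. So the number $V$ of opened bits in $S$ is dominated by $\mathrm{Bin}(\lfloor d/8\rfloor,\eta)$. The Chernoff bound gives $\bP(V>\eta d/2)\le e^{-\eta d/8}$.

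Let $F$ have norm $1$ and Fourier support on sets of size at least $d$. Let $Y\in\{0,1\}$ be the output, and put $Y'=Y\cdot\one[V\le\eta d/2]$. By Cauchy--Schwarz, $|\bE[(Y-Y')F(x)]|\le e^{-\eta d/16}$.

Now fix $(\tau,u,\omega)$ and the bits outside $S$. As a function of $x_S$, the variable $Y'$ is a sum of indicators of decision tree leaves of depth at most $\eta d/2$. It thus has degree at most $\eta d/2$ and norm at most $1$. The expected Fourier weight of the restriction of $F$ on these levels is
\[
\sum_U\widehat F(U)^2\,\bP(|U\cap S|\le\eta d/2)\le e^{-\eta d/8},
\]
again by the Chernoff bound. Hence $|\bE[Y'F(x)]|\le e^{-\eta d/16}$. Altogether $|\bE[AF]|\le2e^{-\eta d/16}$ for every such $F$, which proves the lemma.
\end{proof}

Let $d=\deg_w(f)\ge1$. By error reduction and truncation, $f$ has an algorithm with error $\frac13$ that makes at most $T=O(\N(f))$ queries on every input in $\{0,1\}^n$. Its acceptance probability $A$ has degree at most $T$, so $T\ge d$. By the minimality of $d$, the weight of $A$ at levels $d$ and above exceeds $2^{-w}$. Lemma~\ref{lem:tail} with $K=\lceil8T/d\rceil$ then gives $\eta d\le8(w+2)\log2\le17w$. Consequently,
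\[
\lambda\,(8T/d+1)\ge\log\frac{d}{17w}.
\]
Together with $T\ge d$, this proves $T=\Omega(d\log(2+d/w))$.

\subsection{Tightness}

Let $10\le w\le n/10$ and $r=\lfloor w^2/(100n)\rfloor$. Choose a uniform $w\times n$ matrix over $\mathbb F_2$, and let $\mathcal C$ be its kernel. With probability at least $1-2^we^{-n/8}$, every nonzero combination of the rows has weight at least $n/4$. There are at most $e^{2\sqrt{nr}}\le e^{w/5}$ words of weight at most $r$. So, with probability at least $1-e^{w/5}2^{-w}$, the code $\mathcal C$ has distance at least $r+1$. Fix a matrix with both properties, and let $f$ be the indicator of $\mathcal C$. Its mean is $\alpha=2^{-w}$.

The function $f-\alpha$ has squared norm $\alpha(1-\alpha)$, and its Fourier support lies at levels $n/4$ and above. Every $A$ with $|A-f|\le\frac13$ satisfies $\bE[A(f-\alpha)]\ge\alpha(1-\alpha)/3$. Its weight at those levels is therefore at least $\alpha(1-\alpha)/9>2^{-w-4}$. Hence $\deg_{w+4}(f)\ge n/4$.

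To compute $f$, read each bit with error at most $(r+1)/(20n)$. This takes $O(n\log(n/w))$ queries in total. Let $c$ be a codeword nearest to the result. If $x\in\mathcal C$, then $c=x$ with probability at least $\frac9{10}$, by Markov's inequality. Now test whether $x=c$, and output the result. The test is an OR of $n$ bits, which takes $O(n)$ noisy queries for error $\frac1{10}$ \cite{FRPU}. The total error is at most $\frac15$. This completes the proof of Theorem~\ref{thm:degree}.

\subsection{Comparison with influence}\label{sec:degree-influence}

Let $f$ be total, and let $A$ witness $d=\deg_w(f)$. Write $A=A'+A''$, where $A'$ is the part of degree at most $d$. Across a sensitive edge, $A$ changes by at least $\frac13$. So the changes $\Delta',\Delta''$ of the two parts satisfy $1\le18(\Delta')^2+18(\Delta'')^2$. Summing over the sensitive edges at $x$ and averaging over $x$ gives
\[
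\I(f)\le72\,d\,\|A'\|_2^2+72\,\s(f)\,\|A''\|_2^2\le72\big(d+\s(f)2^{-w}\big).
\]
For $w\ge\log_2\s(f)$, this is the inequality $\deg_w(f)\ge\I(f)/72-1$ stated in the introduction.

\end{document}
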